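\documentclass[11pt]{article}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\reg}{\text{regular}}

\title{\bf Isospectral coordinates for meromorphic connections in $\mathfrak{sl}_2(\mathbb{C})$: a proof by residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Marchal and Alameddine that describes all solutions of the isospectral condition for non-twisted meromorphic connections in $\mathfrak{sl}_2(\mathbb{C})$. At each pole we use the local coordinate in which the irregular type is a monomial. One integration by parts shows that the condition holds exactly when the polar coefficients of the connection in these coordinates do not depend on the times. This gives necessity, sufficiency and existence for any number of poles of any orders. It also gives a closed formula for the change of coordinates, which the original proof determines recursively.
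\end{abstract}

\tableofcontents

\section{Introduction}

The isomonodromic deformations of a rational system $\partial_\lambda\Psi=L\Psi$ are governed by the equation $dL/dt=\partial_\lambda A+[A,L]$ of Jimbo, Miwa and Ueno \cite{JMU}. The commutator is a Hamiltonian vector field generated by a spectral invariant of $L$. The other term disappears from the equations of motion if $L$ is parametrized so that its explicit time derivative $\delta L$ satisfies the \emph{isospectral condition}
\begin{equation}\label{Iso}
\delta L(\lambda)=\partial_\lambda A(\lambda).
\end{equation}
For Fuchsian systems one may take the residues of $L$ as coordinates. For irregular singularities, Yamakawa \cite{Yam} and Bertola, Harnad and Hurtubise \cite{BHH} proved that \eqref{Iso} defines a flat connection, so that suitable coordinates exist.

Marchal and Alameddine determined these coordinates for $\mathfrak{sl}_2(\mathbb{C})$ in the main result of \cite{MA}, namely Theorem 5.5 together with Theorems 5.3 and 5.4 to which it refers. Their proof starts from the solution of the compatibility equations in the oper gauge \cite{MOA}. It carries the Lax pair back to the original gauge entry by entry, with several cases according to the order of the pole at infinity. It then extracts Toeplitz differential systems from \eqref{Iso}, solves them by induction, and appeals to \cite{BHH} for sufficiency. A similar route is taken in \cite{Ala} for the Painlev\'e I hierarchy.

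\medskip

The purpose of this article is to prove the same theorem without any of these steps. Let $\zeta_p$ be the local coordinate at the pole $p$ in which the irregular type is a fixed monomial. The proof rests on the identity
\begin{equation}\label{KeyIntro}
\delta\Big(\Res_p\,\zeta_p^{\,k}\,L\,d\lambda\Big)=\Res_p\,\zeta_p^{\,k}\,(\delta L-\partial_\lambda A)\,d\lambda ,\qquad k\geq 0,
\end{equation}
of Proposition \ref{PropKey}. It shows that \eqref{Iso} holds if and only if the residues on the left are constant. Their first rows are the coordinates $(\mathbf u,\mathbf v)$ of \cite{MA}, which gives Theorem \ref{MainTheo}. No differential system has to be solved or checked for compatibility, and the only result we quote in the proof is the classical formal normal form at a pole. We also obtain the closed formula \eqref{DefW} for the coefficients of the change of coordinates, a point left open in \cite{MA}. The identification of Hamiltonians with spectral invariants, which \cite{MA} takes from \cite{BHH}, follows from the same identity (Corollary \ref{CorHam}).

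\medskip

The idea of moving the local coordinate is not new. Krichever \cite{Kri} uses jets of local coordinates as deformation parameters at irregular poles. The closest earlier work is that of Gaiur, Mazzocco and Rubtsov \cite{GMR}. They introduce times through automorphisms of truncated current algebras, remark that these can be described by changes of local coordinate, and compute the Hamiltonians by confluence of simple poles. Our matrix $W$ is their automorphism, written in the times of \cite{JMU}. Residues involving fractional powers also define the flat coordinates on Hurwitz spaces \cite{Dub}. Our contribution is to use \eqref{KeyIntro} to characterize all solutions of \eqref{Iso} directly, with no confluence, and to deduce the theorem of \cite{MA} from it.

\section{Meromorphic connections and their coordinates}

This section fixes the setting, which is that of \cite{MA}. Our $L$ and $A$ are denoted $\tilde L$ and $\tilde A_{\boldsymbol\alpha}$ there.

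\subsection{Lax matrices and irregular times}

Let $\mathcal R=\{\infty,X_1,\dots,X_n\}$ be a set of distinct poles with orders $r_p\geq1$. We put $r_s=r_{X_s}$, $m_p=r_p-1$, $z_{X_s}=\lambda-X_s$ and $z_\infty=1/\lambda$, and we drop the index $p$ when the pole is fixed. A prime denotes $\partial_\lambda$, and $\sigma=\diag(1,-1)$. A function or one-form is called \emph{regular} at $p$ if its (possibly formal) expansion in $z_p$ has no negative powers.

\begin{definition}[Lax matrices]\label{DefLax}
Consider exponents
\begin{equation}
\Theta_p=-\sum_{k=1}^{m_p}\frac{t_{p,k}}{k\,z_p^{\,k}}+t_{p,0}\ln z_p ,\qquad p\in\mathcal R,
\end{equation}
that are non-resonant: $t_{p,m_p}\neq0$ if $m_p\geq1$, and $2t_{p,0}\notin\mathbb Z$ if $m_p=0$. A \emph{Lax matrix} is a rational matrix $L=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$ such that $L\,d\lambda$ has no pole outside $\mathcal R$ and has, at each $p\in\mathcal R$, a pole of order $r_p$ and eigenvalues $\pm(d\Theta_p+\reg)$.
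\end{definition}

The classical formal normal form \cite[\S2]{JMU} provides $G_p\in \mathrm{GL}_2(\mathbb C[[z_p]])$, with coefficients locally holomorphic in $L$, such that
\begin{equation}\label{NormalForm}
L=\Theta_p'\,G_p\sigma G_p^{-1}+G_p'G_p^{-1}.
\end{equation}
Since $G_p'G_p^{-1}d\lambda$ is regular, any identity of this form forces the eigenvalues of $L\,d\lambda$ to be $\pm(d\Theta_p+\reg)$. The exponents may therefore be defined by the eigenvalues or by the normal form indifferently.

\subsection{Normalization at infinity and geometric coordinates}

Write
\begin{equation}\label{DefQR}
b=\sum_{s=1}^n\sum_{k=1}^{r_s}\frac{Q_{X_s,k}}{(\lambda-X_s)^k}+\sum_{k\geq0}Q_{\infty,k}\lambda^k,\qquad
a=\sum_{s=1}^n\sum_{k=1}^{r_s}\frac{R_{X_s,k}}{(\lambda-X_s)^k}+\sum_{k\geq0}R_{\infty,k}\lambda^k ,
\end{equation}
with $Q_{X_s,k}=R_{X_s,k}=0$ for $k>r_s$.

\begin{definition}[Normalized Lax matrices]
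A Lax matrix is \emph{normalized} if
\begin{equation}\label{Leading}
L=-t_{\infty,r_\infty-1}\,\sigma\,\lambda^{r_\infty-2}+O(\lambda^{r_\infty-3})\qquad(\lambda\to\infty),
\end{equation}
and if the coefficient $\omega$ of $\lambda^{r_\infty-3}$ in $b$ at infinity and all the $Q_{X_s,r_s}$ are non-zero.
\end{definition}

In this case $b=\omega\prod_{i=1}^g(\lambda-q_i)/\prod_s(\lambda-X_s)^{r_s}$ with $g=r_\infty-3+\sum_s r_s$. The condition $Q_{X_s,r_s}\neq0$ says that no $q_i$ equals $X_s$, as required by the formulas of \cite{MA}.

For $r_\infty\geq2$, the estimate $bc=O(\lambda^{2r_\infty-6})$ and the condition on the eigenvalues give
\begin{equation}\label{aInfty}
a=-t_{\infty,r_\infty-1}\lambda^{r_\infty-2}-t_{\infty,r_\infty-2}\lambda^{r_\infty-3}+O(\lambda^{r_\infty-4}).
\end{equation}
The coordinates $(\mathbf Q,\mathbf R)$ are the coefficients in \eqref{DefQR} with indices $(X_s,k)$, $1\leq k\leq r_s$, and $(\infty,k)$, $0\leq k\leq r_\infty-4$. We define $g_0$ by
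\begin{equation}\label{Defg0}
\omega\,a/b=-t_{\infty,r_\infty-1}\lambda-g_0+O(\lambda^{-1}).
\end{equation}
For $r_\infty\leq2$, expanding \eqref{DefQR} at infinity gives the relations
\begin{equation}\label{Relations}
\begin{aligned}
r_\infty=2:\quad&\textstyle\sum_s R_{X_s,1}=-t_{\infty,0},\qquad \omega=\sum_sQ_{X_s,1};\\
r_\infty=1:\quad&\textstyle\sum_s R_{X_s,1}=-t_{\infty,0},\qquad \sum_sQ_{X_s,1}=0,\qquad \omega=\sum_s(X_sQ_{X_s,1}+Q_{X_s,2}),\\
&\textstyle g_0=-\sum_s(X_sR_{X_s,1}+R_{X_s,2})-\frac{t_{\infty,0}}{\omega}\sum_s(X_s^2Q_{X_s,1}+2X_sQ_{X_s,2}+Q_{X_s,3}).
\end{aligned}
\end{equation}

When the $q_i$ are distinct, one sets $p_i=a(q_i)$ and defines the coordinates $\mathbf P$ dual to $\mathbf Q$ by
\begin{equation}\label{DefP}
p_i=\sum_{p,k}P_{p,k}\frac{\partial Q_{p,k}}{\partial q_i},\qquad 1\leq i\leq g,
\end{equation}
the derivatives being taken at fixed $\omega$ and $X_s$. One adds the condition $\sum_{s,l}P_{X_s,l}Q_{X_s,l}=0$ if $r_\infty\leq2$, and also $\sum_{s,l}P_{X_s,l}(Q_{X_s,l+1}+X_sQ_{X_s,l})=0$ if $r_\infty=1$. The passage between $\mathbf P$ and $\mathbf R$ is linear algebra and involves no deformation.

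\begin{proposition}[Relation between $\mathbf P$ and $\mathbf R$]\label{PropP}
Put $t=t_{\infty,r_\infty-1}$ and $Q_{\infty,-1}=\sum_sQ_{X_s,1}$. Then $\mathbf P$ is the unique solution of the triangular systems
\begin{equation}\label{PR}
\begin{aligned}
R_{X_s,k}&=\sum_{l=1}^{r_s+1-k}P_{X_s,l}Q_{X_s,k+l-1}-\frac{(g_0+tX_s)Q_{X_s,k}+tQ_{X_s,k+1}}{\omega},&&1\leq k\leq r_s,\\
R_{\infty,k}&=-\sum_{l=0}^{r_\infty-4-k}P_{\infty,l}Q_{\infty,k+l+1}-\frac{g_0Q_{\infty,k}+tQ_{\infty,k-1}}{\omega},&&0\leq k\leq r_\infty-4,
\end{aligned}
\end{equation}
where $Q_{\infty,r_\infty-3}=\omega$ in the second line.
\end{proposition}

\begin{proof}
See Appendix \ref{AppP}.
\end{proof}

\subsection{Deformations and the isospectral condition}

The monodromies $t_{p,0}$ are kept fixed. As in \cite{MA}, two further parameters are frozen by an affine change of $\lambda$:
\begin{itemize}
\item $t_{\infty,r_\infty-1}=1$ and $t_{\infty,r_\infty-2}=0$ if $r_\infty\geq3$;
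\item $t_{\infty,1}=1$ and $X_1=0$ if $r_\infty=2$;
\item $X_1=0$, and either $X_2=1$ (for $n\geq2$) or $t_{X_1,r_1-1}=1$ (for $n=1$), if $r_\infty=1$.
\end{itemize}
The remaining $X_s$ and $t_{p,k}$, $k\geq1$, are the \emph{times}. They vary in a small polydisc, on which we fix a branch of each $t_{p,m_p}^{1/m_p}$, equal to $1$ when $t_{p,m_p}$ is frozen to $1$.

Let $\boldsymbol\alpha$ be a direction in the space of times. We write $\mathcal L$ for the derivative in this direction, at fixed $\lambda$, along the isomonodromic deformation of $L$. The auxiliary matrix $A$ is rational, has poles only in $\mathcal R$, and satisfies
\begin{equation}\label{Compat}
\mathcal L L=A'+[A,L].
\end{equation}
We use no other property of $A$.

A \emph{family} is a normalized Lax matrix that depends holomorphically on the times and has the exponents they prescribe. Any system of coordinates on the phase space gives one family for each value of the coordinates. We write $\delta$ for the derivative along the family in the direction $\boldsymbol\alpha$, at fixed $\lambda$. Thus $\delta$ and $\mathcal L$ agree on functions of $\lambda$ and the times alone. The family satisfies the \emph{isospectral condition} if \eqref{Iso} holds at all its points and for all $\boldsymbol\alpha$.

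\section{Adapted local coordinates and a conservation law}

\subsection{Moments of the Lax matrix}

\begin{definition}[Adapted coordinate and moments]\label{DefZeta}
At a pole with $m=0$ put $\zeta=z$. At a pole with $m\geq1$ put
\begin{equation}
T(z)=\sum_{k=1}^m\frac mk\,t_k\,z^{m-k},\qquad \zeta=z\,T(z)^{-1/m},\qquad\text{so that}\qquad \sum_{k=1}^m\frac{t_k}{k\,z^k}=\frac1{m\,\zeta^m}.
\end{equation}
The \emph{moments} of $L$ are the matrices $C_{p,k}=\Res_p\zeta_p^{\,k}L\,d\lambda$ for $k\geq0$.
\end{definition}

Since $T(0)\neq0$, the function $\zeta$ is a local coordinate. The moments vanish for $k>m$, and
\begin{equation}\label{DefN}
L\,d\lambda=N_p(\zeta)\frac{d\zeta}{\zeta^{m+1}}+\reg,\qquad N_p(x):=\sum_{k=0}^mC_{p,k}\,x^{m-k}.
\end{equation}
In this coordinate the singular part of the exponent no longer contains the times:
\begin{equation}\label{ThetaZeta}
\Theta=h(\zeta)+\reg,\qquad h(x)=-\frac{1}{m\,x^m}+t_0\ln x,\qquad dh=e_p(x)\frac{dx}{x^{m+1}}.
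\end{equation}
Here $e_p(x)=1+t_0x^m$ if $m\geq1$. If $m=0$, the first term of $h$ is omitted and $e_p=t_0$.

\begin{lemma}[Polar coefficients in terms of moments]\label{LemmaW}
Let $f$ be an entry of $L$, and put $\phi_k=\Res_p z^kf\,d\lambda$ and $\gamma_k=\Res_p\zeta^kf\,d\lambda$. Then $\phi_0=\gamma_0$ and $\phi_k=\sum_{j=k}^mW^{(p)}_{k,j}\gamma_j$ for $1\leq k\leq m$, where
\begin{equation}\label{DefW}
W^{(p)}_{k,j}=\frac kj\,[z^{j-k}]\,T_p(z)^{j/m_p}
\end{equation}
and $[z^i]$ extracts the coefficient of $z^i$.
\end{lemma}

\begin{proof}
This is Lagrange inversion. We have $f\,d\lambda=\sum_j\gamma_j\zeta^{-j-1}d\zeta+\reg$. After multiplication by $z^k$ with $k\geq1$, the terms with $j<k$ are regular. For the others, integration by parts gives $\Res z^k\zeta^{-j-1}d\zeta=\frac kj\Res z^{k-1}\zeta^{-j}dz=W_{k,j}$.
\end{proof}

\begin{lemma}[Equations for the moments]\label{LemmaEq}
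For any value of the times, the moments identify the Lax matrices satisfying \eqref{Leading} with the traceless solutions of the time-independent equations
\begin{equation}\label{MomentEq}
\sum_{p\in\mathcal R}C_{p,0}=0,\qquad -\det N_p(x)\equiv e_p(x)^2 \bmod x^{m_p+1}\quad(p\in\mathcal R),\qquad N_\infty(0)=e_\infty(0)\,\sigma .
\end{equation}
For a normalized Lax matrix, these equations determine all the moments from their first rows.
\end{lemma}

\begin{proof}
A rational one-form is determined by its polar parts, which are arbitrary provided that the residues add up to zero. By \eqref{DefN} and \eqref{ThetaZeta}, and since $e_p(0)\neq0$, the second equation is the condition on the eigenvalues. The third is \eqref{Leading}.

The second equation reads $N_{12}N_{21}\equiv e_p^2-N_{11}^2 \bmod x^{m+1}$. At $X_s$ we have $N_{12}(0)\neq0$ because $Q_{X_s,r_s}\neq0$, so $N_{21}$ is determined. The first equation then gives $C_{\infty,0}$. Finally, if $m_\infty\geq1$, the polynomial $N_{12}$ at infinity has a simple zero at $x=0$ because $\omega\neq0$. Hence $N_{21}$ is determined modulo $x^{m_\infty}$, which gives the remaining moments.
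\end{proof}

\subsection{Time derivative of the moments}

Put $\nu_p=\delta\zeta_p/\zeta_p'$. The vector field $\nu\,\partial_\lambda=(\delta\zeta)\,\partial_\zeta$ preserves regular functions. So do $\delta$ and $\mathcal L$, because $\delta z$ is constant in $\lambda$. The operator $\delta-\nu\,\partial_\lambda$ annihilates $\zeta$ and hence $h(\zeta)$, so \eqref{ThetaZeta} gives
\begin{equation}\label{deltaTheta}
\delta\Theta=\nu\,\Theta'+\reg .
\end{equation}

\begin{lemma}[Polar part of the auxiliary matrix]\label{LemmaA}
The matrix $A-\nu_pL$ is regular at $p$.
\end{lemma}

\begin{proof}
We first recover the standard description of $A$ from \cite{JMU}. Let $B=G^{-1}AG-G^{-1}\mathcal LG-(\delta\Theta)\sigma$, a formal Laurent series in $z$. By \eqref{NormalForm}, equation \eqref{Compat} becomes $B'=\Theta'[\sigma,B]$. The diagonal of $B$ is thus constant. A non-zero off-diagonal entry would have logarithmic differential $\pm2\,d\Theta$. This contradicts non-resonance, because the logarithmic differential of a Laurent series has at most a simple pole, with integer residue. Hence $A=(\delta\Theta)\,G\sigma G^{-1}+\reg$.

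On the other hand, \eqref{NormalForm} gives $\nu L=\nu\Theta'\,G\sigma G^{-1}+\reg$. We conclude by \eqref{deltaTheta}.
\end{proof}

\begin{proposition}[Conservation law]\label{PropKey}
For every family, every $p\in\mathcal R$ and every $k\geq0$,
\begin{equation}\label{Key}
\delta C_{p,k}=\Res_p\,\zeta_p^{\,k}\,(\delta L-A')\,d\lambda .
\end{equation}
Consequently, an entry of the isospectral condition holds if and only if the same entry of every moment is independent of the times.
\end{proposition}

\begin{proof}
Write the residue as an integral over a fixed circle and differentiate under the integral sign. The derivative of $L$ gives the first term of \eqref{Key}. The derivative of $\zeta^k$ gives, by Lemma \ref{LemmaA} and integration by parts,
\[
\Res_p\,\delta(\zeta^k)\,L\,d\lambda=\Res_p\,\nu L\,d(\zeta^k)=\Res_p\,A\,d(\zeta^k)=-\Res_p\,\zeta^kA'\,d\lambda .
\]
This proves \eqref{Key}. An entry of its right-hand side vanishes for all $p$ and $k$ exactly when that entry of $(\delta L-A')\,d\lambda$ has no pole. A holomorphic one-form on $\mathbb P^1$ is zero.
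\end{proof}

\section{Solution of the isospectral condition}

\subsection{The isospectral coordinates $(\mathbf u,\mathbf v)$}

It remains to name the first rows of the moments. The matrices $W^{(p)}$ are triangular with non-zero diagonal entries $t_{m}^{k/m}$, so the following formulas can be inverted.

\begin{definition}[Isospectral coordinates]\label{Defuv}
At a finite pole, put $Q_{X_s,1}=u_{X_s,1}$, $R_{X_s,1}=v_{X_s,1}$ and, for $1\leq k\leq r_s-1$,
\begin{equation}\label{uvFinite}
Q_{X_s,k+1}=\sum_{j=k}^{r_s-1}W^{(X_s)}_{k,j}\,u_{X_s,j+1},\qquad R_{X_s,k+1}=\sum_{j=k}^{r_s-1}W^{(X_s)}_{k,j}\,v_{X_s,j+1}.
\end{equation}
At infinity, put for $1\leq k\leq r_\infty-3$
\begin{equation}\label{uvInfty}
\begin{aligned}
Q_{\infty,k-1}&=\omega\,W^{(\infty)}_{k,r_\infty-2}+\omega\sum_{j=k}^{r_\infty-3}W^{(\infty)}_{k,j}\,u_{\infty,j-1},\\
R_{\infty,k-1}&=-t_{\infty,k}+\sum_{j=k}^{r_\infty-3}W^{(\infty)}_{k,j}\,v_{\infty,j-1}.
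\end{aligned}
\end{equation}
\end{definition}

\begin{theorem}[Theorems 5.3--5.5 of \cite{MA}, in closed form]\label{MainTheo}
For any family of normalized Lax matrices:
\begin{enumerate}
\item[(i)] Entry $(1,2)$ of the isospectral condition holds if and only if $\mathbf u$ is independent of the times and, when $r_\infty\geq2$, so is $\omega$.
\item[(ii)] Entry $(1,1)$ holds if and only if $\mathbf v$ is independent of the times.
\item[(iii)] The full isospectral condition holds if and only if the conditions in (i) and (ii) both hold.
\end{enumerate}
The coordinates $(\mathbf Q,\mathbf R)$ are then given by \eqref{uvFinite} and \eqref{uvInfty} with constant $(\mathbf u,\mathbf v)$, they satisfy \eqref{Relations} if $r_\infty\leq2$, and $\mathbf P$ is given by \eqref{PR}. Exactly one germ of such a family passes through each normalized Lax matrix.
\end{theorem}

\begin{proof}
We compare Definition \ref{Defuv} with Lemma \ref{LemmaW}. At a finite pole, $\phi_k$ equals $R_{X_s,k+1}$ for $f=a$ and $Q_{X_s,k+1}$ for $f=b$. Hence the first row of $C_{X_s,k}$ is $(v_{X_s,k+1},u_{X_s,k+1})$.

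At infinity, for $k\geq1$, the coefficient $\phi_k$ equals $-R_{\infty,k-1}$ or $-Q_{\infty,k-1}$. We have $W_{k,m}=t_k$, and the frozen values of the times give $W_{k,k}=1$ and, if $m\geq2$, $W_{m-1,m}=0$. By \eqref{Leading}, \eqref{aInfty} and \eqref{uvInfty}, the first row of $C_{\infty,k}$ for $k\geq1$ is therefore
\[
(1,0)\ \text{ if }k=m,\qquad (0,-\omega)\ \text{ if }k=m-1,\qquad (-v_{\infty,k-1},-\omega\,u_{\infty,k-1})\ \text{ if }k\leq m-2 .
\]
The last moment is $C_{\infty,0}=-\sum_sC_{X_s,0}$, and $\omega=\sum_su_{X_s,1}$ when $r_\infty=2$. Statements (i) and (ii) are now Proposition \ref{PropKey}.

If the first rows of the moments are constant, then all the moments are constant by Lemma \ref{LemmaEq}, and Proposition \ref{PropKey} gives (iii). Formulas \eqref{Relations} and \eqref{PR} are identities of the phase space, so they hold along the family.

Finally, keep the moments of a given normalized Lax matrix fixed and vary the times. Lemma \ref{LemmaEq} provides a unique Lax matrix for each value of the times, and it depends holomorphically on them by Lemma \ref{LemmaW}. It remains normalized nearby, since $\omega\neq0$ and $Q_{X_s,r_s}\neq0$ are open conditions.
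\end{proof}

\begin{remark}\label{RemarkDictionary}
The triangular matrices in Theorems 5.3 and 5.4 of \cite{MA} are
\[
f^{(X_s)}_{i,j}=W^{(X_s)}_{r_s-i,\,r_s-j},\qquad f^{(\infty)}_{i,j}=W^{(\infty)}_{r_\infty-1-i,\,r_\infty-1-j},\qquad g^{(\infty)}_{i,j}=W^{(\infty)}_{r_\infty-2-i,\,r_\infty-2-j}.
\]
By \eqref{DefW}, the entry $W_{k,k+d}$ depends only on $t_{m-d},\dots,t_m$. The special values listed in those theorems come from the binomial expansion:
\[
W_{k,k}=t_m^{k/m},\qquad W_{k,k+1}=\frac{k}{m-1}\,t_m^{(k+1-m)/m}\,t_{m-1},\qquad W_{k,m}=t_k .
\]
At infinity, where $t_m=1$ and $t_{m-1}=0$, we also get $W_{k,k+d}=\frac{k}{m-d}\,t_{m-d}$ for $d=2,3$.
\end{remark}

\subsection{The differential systems for $\mathbf Q$ and $\mathbf R$}

In \cite{MA}, conditions (i) and (ii) are also expressed as differential systems. We did not need this form, but we derive it to cover the whole statement.

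\begin{proposition}[Toeplitz form of the condition]\label{PropToeplitz}
In the notation of Lemma \ref{LemmaW}, at a pole with $m\geq1$, one has $\delta\gamma_1=\dots=\delta\gamma_m=0$ if and only if
\begin{equation}\label{Toeplitz}
\sum_{k=i}^m t_{m+i-k}\,\frac{\delta\phi_k}{k}=\sum_{k=i}^m\phi_{m+i-k}\,\frac{\delta t_k}{k},\qquad 1\leq i\leq m .
\end{equation}
\end{proposition}

\begin{proof}
See Appendix \ref{AppToeplitz}.
\end{proof}

Take $\phi_k=Q_{X_s,k+1}$, $R_{X_s,k+1}$, $-Q_{\infty,k-1}$ or $-R_{\infty,k-1}$, and write one column for each irregular time at the pole. Then \eqref{Toeplitz} gives the matrix systems in Theorems 5.3 and 5.4 of \cite{MA}.

\subsection{Hamiltonians and spectral invariants}

The polar parts of $L\,d\lambda$ define a linear form $Y\mapsto\sum_p\Res_p\Tr(LY_p)\,d\lambda$ on the Lie algebra $\bigoplus_p\mathfrak{sl}_2\big(\mathbb C[[z_p]]/z_p^{r_p}\big)$. The usual Poisson structure on the phase space is the Lie--Poisson structure reduced by constant conjugations \cite{Boa}. For conjugation-invariant functions it reads
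\begin{equation}\label{Bracket}
\{H,F\}=\sum_p\Res_p\Tr\big(L\,[d_pH,d_pF]\big)\,d\lambda .
\end{equation}
Since $\zeta^k\zeta^l=\zeta^{k+l}$, this bracket contains no times when written in terms of the moments. Define the spectral invariants $I_{p,k}$ by writing an eigenvalue of $L$ near $p$ as $y=\Theta_p'+S_p'$, with $S_p=\sum_{k\geq1}I_{p,k}z_p^{\,k}$. The following result is known from \cite{Yam,BHH}, and the gradient computation in its proof is the usual one of $R$-matrix theory.

\begin{corollary}\label{CorHam}
Every conjugation-invariant function $F$ of the moments evolves by $\mathcal LF=\{H,F\}$, where $H=\frac12\sum_p\Res_p\nu_p\Tr(L^2)\,d\lambda$. For the time $t_{p,k}$, one has $H=-2I_{p,k}$ up to a function of the times and monodromies.
\end{corollary}

\begin{proof}
Identity \eqref{Key} along the isomonodromic deformation gives $\mathcal LC_{p,k}=\Res_p\zeta^k[A,L]\,d\lambda$. Hence $\mathcal LF=\sum_p\Res_p\Tr([A,L]\,d_pF)\,d\lambda$. For a variation $\dot L$ with the poles and the $\nu_p$ fixed, the residues of $\Tr(A\dot L)\,d\lambda$ add up to zero, so that
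\[
\dot H=\sum_p\Res_p\Tr\big((\nu_pL-A)\dot L\big)\,d\lambda .
\]
By Lemma \ref{LemmaA} we may take $d_pH=\nu_pL-A$. Then $[L,d_pH]=[A,L]$, and \eqref{Bracket} equals $\mathcal LF$.

Next, $\frac12\Tr L^2=y^2$, and \eqref{deltaTheta} gives $\Res_p\nu y^2d\lambda=\Res_p\nu\Theta'\,d\Theta+2\Res_p\delta\Theta\,dS$. The first term depends only on the exponents. For the time $t_{p,k}$ we have $\delta\Theta_p=-z_p^{-k}/k$, so the second term is $-2I_{p,k}$, and the other poles do not contribute.
\end{proof}

The factor $-2$ depends on the convention for the bracket, and it also appears in Appendix F of \cite{MA}. As in that paper, the coordinates $(\mathbf u,\mathbf v)$ are not canonical in general.

\section{Conclusion and outlooks}

For $\mathfrak{sl}_2(\mathbb C)$, the isospectral condition says that the polar parts of the connection are constant in the coordinates $\zeta_p$. The time dependence found in \cite{MA} is that of the change of variable from $\zeta_p$ to $z_p$, and the Toeplitz systems are its infinitesimal form. Two extensions are not treated here.
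\begin{itemize}
\item At a twisted pole of a rank two connection the irregular type is still a single function. We expect the same argument to give a closed form for the coordinates of \cite{Ala}.
\item In rank $d\geq3$ the irregular type has $d-1$ independent components, and one local coordinate cannot make them all time-independent. The directions that do not come from changes of local coordinate require another idea.
\end{itemize}

\appendix

\section{Proof of Proposition \ref{PropP}}\label{AppP}

We shorten the interpolation argument of \cite[Appendix A]{MA} by using a divided difference. The systems \eqref{PR} have diagonal entries $Q_{X_s,r_s}$ and $-\omega$, so they have a unique solution. We show that they are equivalent to the definition of $\mathbf P$.

For arbitrary $\mathbf P$, let $\ell$ be the linear form with $\ell\big((\lambda-X_s)^{-l}\big)=P_{X_s,l}$ and $\ell(\lambda^l)=P_{\infty,l}$. Put
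\[
D(\mu):=-\ell\left(\frac{b(\lambda)-b(\mu)}{\lambda-\mu}\right)=\sum_s\sum_{k,l\geq1}\frac{P_{X_s,l}Q_{X_s,k+l-1}}{(\mu-X_s)^k}-\sum_{k,l\geq0}P_{\infty,l}Q_{\infty,k+l+1}\,\mu^k .
\]
Since $b(q_i)=0$ and $\partial_{q_i}b=-b/(\lambda-q_i)$, equation \eqref{DefP} says that $D(q_i)=p_i$. The estimate $D=O(\mu^{r_\infty-4})$ is automatic for $r_\infty\geq3$. For $r_\infty\leq2$ it is equivalent to the conditions that follow \eqref{DefP}.

The function $E(\mu)=a(\mu)+(t\mu+g_0)b(\mu)/\omega$ also takes the value $p_i$ at $q_i$, and it is $O(\mu^{r_\infty-4})$ by \eqref{Defg0}. If $\mathbf P$ satisfies its defining equations, then $(D-E)\prod_s(\mu-X_s)^{r_s}$ is a polynomial of degree at most $g-1$ with $g$ roots, so $D=E$. Conversely, $D=E$ implies the defining equations. Comparing polar and polynomial parts shows that $D=E$ is exactly \eqref{PR}.\qed

\section{Proof of Proposition \ref{PropToeplitz}}\label{AppToeplitz}

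Integrating the two expansions of $f\,d\lambda$, and recalling Definition \ref{DefZeta}, we have
\[
\Phi:=\sum_{k=1}^m\frac{\phi_k}{k\,z^k}=\sum_{j=1}^m\frac{\gamma_j}{j\,\zeta^j}+\reg,\qquad \theta:=\sum_{k=1}^m\frac{t_k}{k\,z^k}=\frac{1}{m\,\zeta^m}.
\]
Let a dot denote the derivative along the family at fixed $z$. Differentiating $\Phi$ at fixed $\zeta$, or equivalently at fixed $\theta$, gives
\[
\dot\Phi-\frac{\dot\theta}{\partial_z\theta}\,\partial_z\Phi=\sum_{j=1}^m\frac{\delta\gamma_j}{j\,\zeta^j}+\reg .
\]
The function $\partial_z\theta$ has a pole of order exactly $m+1$. Hence all the $\delta\gamma_j$ with $j\geq1$ vanish if and only if $\dot\Phi\,\partial_z\theta-\dot\theta\,\partial_z\Phi=O(z^{-m-1})$. The vanishing of the coefficient of $z^{-m-1-i}$ in this expression is equation $i$ of \eqref{Toeplitz}.\qed

\section{Example: one pole of order five}

Take $n=0$, $r_\infty=5$ and $\omega=1$, which gives the second member of the Painlev\'e 2 hierarchy, and drop the index $\infty$. Here $T=1+2t_2z^2+4t_1z^3$ and $W_{1,3}=t_2/2$. Formula \eqref{uvInfty} gives
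\[
a=-\lambda^3+(v_1-t_2)\lambda+v_0-t_1,\qquad b=\lambda^2+u_1\lambda+u_0+\tfrac12t_2 .
\]
The first row of $N$ is $N_{11}=1-v_1x^2-v_0x^3$ and $N_{12}=-x-u_1x^2-u_0x^3$. Solving \eqref{MomentEq} for $N_{21}$ and applying Lemma \ref{LemmaW} yields
\[
c=2v_1\lambda^2+2(v_0-u_1v_1)\lambda+2t_0-v_1^2-2u_1v_0+2(u_1^2-u_0)v_1+t_2v_1 ,
\]
in agreement with Appendix F of \cite{MA}.

\end{document}
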